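# Averaging the Bethe Approximation over Graph Covers: Exactness for Bayesian Inference and Optimality of Symbolwise Graph-Cover Decoding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vontobel showed that the Bethe partition function of a factor graph is the growth rate of the average *Gibbs* partition function of its finite covers. We prove that it is also the growth rate of their average *Bethe* partition function, and that this remains true when the covers carry observations over which one sums. No convexity, symmetry, or correlation decay is assumed.

It follows that, for Bayesian inference on a random cover of any factor graph, the global minimum of the Bethe free energy function equals the true free energy up to a sublinear term, at every noise level.

We give two applications. First, symbolwise graph-cover decoding attains the maximum a-posteriori threshold of every standard or protograph low-density parity-check ensemble on the binary symmetric channel. Second, under Gaussian observations, a slightly regularized global minimizer of the Bethe free energy function yields the posterior means at most signal-to-noise ratios.

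## I. Introduction

Suppose that the Bethe free energy function of a factor graph could be minimized exactly. Would the answer be right?

On a graph without cycles it would. In general, the stationary points of this function correspond to fixed points of the sum-product algorithm (SPA) [2], and its global minimum has a description in terms of finite graph covers [1]. However, the function is not convex, and its domain contains points that are not the marginals of any distribution. The dimension of the domain grows linearly with the graph, so there is much room for a spurious point to beat the true marginals. At temperature zero, this is how linear programming decoding fails.

We show that at temperature one, on a random cover with data generated by the model, no spurious point wins by more than a sublinear amount.

### A. The Average Bethe Partition Function of Graph Covers

Let $\mathsf N$ be a factor graph, and let $\langle\cdot\rangle$ denote the average over its $M$-covers $\tilde{\mathsf N}$. Let $Z_{\rm G}(\tilde{\mathsf N},y)$ and $Z_{\rm B}(\tilde{\mathsf N},y)$ be the Gibbs and Bethe partition functions of a cover whose observed variables take the values $y$. The characterization in [1] reads

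$$Z_{\rm B}(\mathsf N)=\limsup_{M\to\infty}\Big\langle\sum_y Z_{\rm G}(\tilde{\mathsf N},y)\Big\rangle^{1/M}.\tag{1}$$

Our main result, Theorem 6, is that

$$Z_{\rm B}(\mathsf N)=\limsup_{M\to\infty}\Big\langle\sum_y Z_{\rm B}(\tilde{\mathsf N},y)\Big\rangle^{1/M}.\tag{2}$$

The sum in (1) is evaluated by counting configurations. Each term in (2) is instead the optimal value of a non-convex problem, whose optimizer may depend on the whole cover.

### B. Exactness for Bayesian Inference

In an inference problem, $Z_{\rm G}(\tilde{\mathsf N},y)$ is proportional to the probability of the data. Hence (1) and (2) show that $Z_{\rm B}/Z_{\rm G}$ has expectation at most $e^{o(M)}$. Together with an easier bound in the opposite direction, this gives

$$\log Z_{\rm B}=\log Z_{\rm G}+o(M)$$

with high probability (Theorem 9). This includes the noise levels at which the SPA fails to find the optimum.

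### C. Graph-Cover Decoding

Symbolwise graph-cover decoding (SGCD) was introduced in [1] as an approximate model of SPA decoding, and was shown there to be equivalent to global minimization of the Bethe free energy function. We prove that its threshold is the maximum a-posteriori (MAP) threshold (Theorem 17). We also identify a regularized minimizer with the posterior mean, whether or not reliable decoding is possible (Theorem 18).

### D. Related Work

- The cavity method predicts that inference on sparse random graphs is described by the SPA fixed point of lowest Bethe free energy [3], [4]. Under convexity assumptions, the limiting free energy has been identified with a functional of message *distributions* [5], [6]. Such formulas do not control the optimum over all pseudo-marginal vectors of an instance.
- For individual instances, Macris and Vuffray [7] proved exactness at an SPA fixed point for codes at high noise. Coja-Oghlan and Perkins [8] decomposed Gibbs measures on random factor graphs into states described by approximate fixed points.
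- The closest results on global minimization concern a dense model, $\mathbb Z_2$ synchronization. Fan, Mei, and Montanari [9] proved that the global minimizer of the TAP free energy is Bayes-optimal at large signal-to-noise ratio. A Bayes-optimal local minimizer is studied in [10].
- Deterministic comparisons of $Z_{\rm B}$ and $Z_{\rm G}$ are known for special classes, such as log-supermodular models [11] and permanents [12].
- Our proofs use several known ideas. Counting neighborhood patterns underlies Bowen's $f$-invariant [13] and the entropy inequalities of [14]. Splitting information among the branches of a tree was used for factors of i.i.d. processes in [15]. Chain rules along random orders go back to [16], and our choice of order is suggested by spatial coupling [17], [18]. The pinning argument is from [19], [5].

### E. Overview of the Paper

Section II gives the setup. Section III states the results on partition functions, and Section IV proves the main theorem. Sections V and VI treat decoding and marginals, and Section VII concludes. The remaining proofs are in the appendices.

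### F. Basic Notations and Definitions

Logarithms are natural and the temperature is one. We write $H$ for entropy, $I$ for mutual information, $u\cdot w$ for the inner product, and $|u|$ for the Euclidean norm. The positive constants $c$ and $C$ do not depend on $M$ and may change from line to line. A set of $M$-covers is *negligible* if, for every $C$, its fraction among all $M$-covers is eventually below $e^{-CM}$.

## II. Normal Factor Graphs with Observations

**Definition 1.** A normal factor graph (NFG) $\mathsf N$ has a finite node set $\mathcal F$ and a finite set $\mathcal E$ of edges between distinct nodes. Parallel edges are allowed.

- Each edge $e$ carries a hidden variable with finite alphabet $\mathcal A_e$. We put $\mathcal A_f=\prod_{e\ni f}\mathcal A_e$.
- Each node $f$ has a half-edge carrying an observation with finite alphabet $\mathcal Y_f$, possibly a singleton.
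- Each node has a local function $g_f:\mathcal Y_f\times\mathcal A_f\to\mathbb R_{\ge0}$. We put $\bar g_f=\sum_y g_f(y,\cdot)$.

An $M$-cover has $M$ copies of every node, joined by one permutation for each $e\in\mathcal E$. Copies inherit alphabets and local functions. The average $\langle\cdot\rangle$ is over all $(M!)^{|\mathcal E|}$ covers. □

**Definition 2.** For a cover $\tilde{\mathsf N}$ and observations $y=(y_v)$, let

$$Z_{\rm G}(\tilde{\mathsf N},y)=\sum_a\prod_v g_v(y_v,a_v),$$

where $a$ ranges over the configurations of the hidden variables. A *pseudo-marginal vector* $\beta$ consists of distributions $\beta_v$ on $\mathcal A_v$ and $\beta_e$ on $\mathcal A_e$, such that $\beta_e$ is the marginal of $\beta_v$ whenever $e$ is incident on $v$. Put

$$H_{\rm B}(\beta)=\sum_vH(\beta_v)-\sum_eH(\beta_e),\qquad -F_{\rm B}(\beta)=H_{\rm B}(\beta)+\sum_v\beta_v\cdot\log g_v(y_v,\cdot),$$

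and $Z_{\rm B}(\tilde{\mathsf N},y)=\exp(-\min_\beta F_{\rm B}(\beta))$. The number $Z_{\rm B}(\mathsf N)$ is defined in the same way on $\mathsf N$, with the local functions $\bar g_f$. We assume $Z_{\rm B}(\mathsf N)>0$. □

The *type* of a configuration of a cover is the pseudo-marginal vector of $\mathsf N$ formed by its empirical distributions over the copies of each node and edge.

**Lemma 3** ([1, Lemma 29 and Theorem 33]). There are polynomially many types. The average number of configurations of type $p$ in an $M$-cover is $\exp(MH_{\rm B}(p)+O(\log M))$, uniformly in $p$. This also holds if half-edge values are included in the configuration and in $p_f$. Moreover, (1) holds.

**Definition 4.** The *planted $M$-cover* is the random triple $(\tilde{\mathsf N},Y,A)$ whose probability mass function is proportional to $\prod_vg_v(y_v,a_v)$. In statements about planted covers, $M$ runs through any sequence along which the right-hand side of (1) converges to $Z_{\rm B}(\mathsf N)$. □

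The observer sees $(\tilde{\mathsf N},Y)$. The posterior law of $A$ is then the Gibbs distribution with partition function $Z_{\rm G}(\tilde{\mathsf N},Y)$.

**Example 5.** Take a Tanner graph without isolated nodes and a binary-input channel $W$ with finite output alphabet.

- At a variable node, let $g(y,a)=\frac12W(y|x)$ if all entries of $a$ equal $x$, and let $g=0$ otherwise.
- At a check node, let $g(s,a)$ indicate that $a$ has parity $s$.

The planted cover consists of a uniform cover, a uniform word $X$, its syndrome $S$, and its channel output $Y$. On every cover, $Z_{\rm G}$ sums to one over the observations. Hence $Z_{\rm B}(\mathsf N)=1$, and all $M$ are allowed in Definition 4. For symmetric $W$, translation by $X$ identifies this problem with decoding the corresponding low-density parity-check (LDPC) code. □

## III. The Bethe Partition Function of Random Covers

**Theorem 6.** Every NFG satisfies (2).

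*Proof:* See Section IV. ∎

Suppose there are no observations. Lifting pseudo-marginal vectors shows that $Z_{\rm B}(\tilde{\mathsf N})\ge Z_{\rm B}(\mathsf N)^M$ for every cover. Theorem 6 says that at most a fraction $e^{-\epsilon M+o(M)}$ of the covers exceed this bound by a factor $e^{\epsilon M}$. Such covers can exist.

**Example 7.** Let $\mathsf N$ describe the proper 2-colorings of $K_4$, with an equality node at each vertex and an inequality node on each edge. On a connected cover with $n$ equality nodes,

$$F_{\rm B}=\tfrac n2H(\omega,1-\omega),$$

where $\omega=\frac12$ is forced unless the underlying cover of $K_4$ is bipartite. Thus $Z_{\rm B}(\mathsf N)=\frac14$, while bipartite covers have $Z_{\rm B}=1$. All other covers have $Z_{\rm G}=0<Z_{\rm B}$. □

The next lemma compares $Z_{\rm G}$ with $Z_{\rm B}$ in the other direction. Let $\nu$ be a distribution on the configurations of an $M$-cover. To *pin* $\nu$, choose $j$ uniformly from $\{0,\dots,\lceil\sqrt M\rceil-1\}$ and choose $j$ independent uniform nodes. Then sample the values $A_v$ at these nodes from $\nu$, and condition on them. Let $\beta^*$ be the vector of local marginals of the resulting random distribution.

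**Lemma 8.** Fix $\epsilon>0$. Outside a negligible set of covers, every $\nu$ satisfies

$$H(\nu)\le \mathsf E\,H_{\rm B}(\beta^*)+\epsilon M.$$

On these covers, $Z_{\rm G}(\tilde{\mathsf N},y)\le e^{\epsilon M}Z_{\rm B}(\tilde{\mathsf N},y)$ for all $y$.

*Proof:* See Appendix A. ∎

**Theorem 9.** For every NFG and every $\epsilon>0$, the planted cover satisfies

$$\Pr\Big(\big|\log Z_{\rm B}(\tilde{\mathsf N},Y)-\log Z_{\rm G}(\tilde{\mathsf N},Y)\big|>\epsilon M\Big)\le e^{-\epsilon M+o(M)}.$$

*Proof:* By Theorem 6,

$$\mathsf E\,\frac{Z_{\rm B}(\tilde{\mathsf N},Y)}{Z_{\rm G}(\tilde{\mathsf N},Y)}\le\frac{\langle\sum_yZ_{\rm B}\rangle}{\langle\sum_yZ_{\rm G}\rangle}\le e^{o(M)}.$$

Markov's inequality bounds the upper deviation. The planted law of $\tilde{\mathsf N}$ has density at most $e^{CM}$ with respect to the uniform law, so Lemma 8 bounds the lower deviation. ∎

## IV. Proof of the Main Theorem

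We have $\sum_yZ_{\rm G}\le e^{CM}$ on every cover. Hence Lemma 8 and (1) show that the right-hand side of (2) is at least $Z_{\rm B}(\mathsf N)$. It remains to prove the upper bound.

A union bound over quantized pseudo-marginal vectors loses an exponential factor. We avoid this loss by showing that, on the universal cover, an optimizer is essentially determined by its remote past in a suitable random order.

### A. Regularization

Both partition functions factor over the components of $\mathsf N$, so we may assume that $\mathsf N$ is connected. We may also assume that all $g_f$ are positive. Indeed, replacing $g_f$ by $g_f+\epsilon$ increases every $Z_{\rm B}(\tilde{\mathsf N},y)$, and by compactness the new value of $Z_{\rm B}(\mathsf N)$ tends to the old one as $\epsilon\downarrow0$.

Fix $\eta\in(0,1)$ and define

$$\Phi(\beta)=-F_{\rm B}(\beta)+\eta\sum_v\sum_{a\in\mathcal A_v}\log\beta_v(a).$$

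We call the last term the *barrier*. Mixing any $\beta$ with the uniform vector in proportion $\eta$ shows that $\log Z_{\rm B}\le\max\Phi+\epsilon(\eta)M$, where $\epsilon(\eta)\to0$ as $\eta\downarrow0$. It therefore suffices to prove

$$\Lambda:=\limsup_{M\to\infty}\frac1M\log\Big\langle\sum_ye^{\max\Phi}\Big\rangle\le\log Z_{\rm B}(\mathsf N).\tag{3}$$

Constants may now depend on $\mathsf N$ and $\eta$.

**Lemma 10.** There is a $\delta>0$ such that, for every cover and every $y$, all entries of a maximizer of $\Phi$ are at least $\delta$.

*Proof:* Let $b>0$ be the smallest entry of a maximizer $\beta$, attained at the node $v$. In every local distribution, replace the variables on the edges of $v$ by independent uniform variables. This gives a pseudo-marginal vector $\beta'$ that differs from $\beta$ in a bounded number of places.

In the direction $\beta'-\beta$, the derivative of $-F_{\rm B}$ is at least $-C(1+\log(1/b))$. The derivative of the barrier is at least $\eta/(|\mathcal A_v|b)-C$. Their sum is non-positive, which bounds $b$ from below. ∎

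We use coordinates in which consistency is automatic. For each edge, choose a basis of the functions on $\mathcal A_e$ that contains the constant $1$. Then $\beta_v$ is determined by the expectations of products of basis functions. Consistency says exactly that the expectations with one non-constant factor agree at the two ends of each edge.

Omitting the constant and counting shared expectations once, we obtain free affine coordinates $x=(x_i)$. Orient the edges of $\mathsf N$. Assign each coordinate to its node, and each shared coordinate to the tail of its edge. By Lemma 10, a maximizer satisfies

$$\partial\Phi/\partial x_i=0\quad\text{for all }i.\tag{4}$$

### B. Passing to the Universal Cover

Let $\hat{\mathsf N}$ be the universal cover of $\mathsf N$. It is a tree on which the group of deck transformations acts freely. The words *invariant* and *equivariant* refer to this group. Choose one lift of each node $f$ and each edge $e$ of $\mathsf N$, and denote it by the same letter.

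Let $\Omega$ be the compact space of pairs $(y,\beta)$ on $\hat{\mathsf N}$ whose entries are at least $\delta$ and which satisfy the local equations (4). For an invariant random pseudo-marginal vector, write

$$\bar H(\beta)=\mathsf E\Big[\sum_{f\in\mathcal F}H(\beta_f)-\sum_{e\in\mathcal E}H(\beta_e)\Big],$$

and define $\bar\Phi(\beta)$ from $\Phi$ in the same way.

For every $(\tilde{\mathsf N},y)$, fix a maximizer $\beta$ of $\Phi$. There are $M$ maps $\hat{\mathsf N}\to\tilde{\mathsf N}$ compatible with the projections to $\mathsf N$. Pulling $(y,\beta)$ back along a uniformly chosen one gives an invariant law on $\Omega$, under which $\bar\Phi(\beta)=\max\Phi/M$.

Covers with linearly many short cycles are negligible. Indeed, for a fixed length bound and $k\le cM$, the expected number of families of $k$ disjoint cycles is at most $C^k/k!$. We may therefore discard a negligible set of covers, without changing $\Lambda$, so that for every fixed radius all but $o(M)$ neighborhoods are trees.

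Partition the compact space of invariant laws on $\Omega$ into at most $M$ cells whose diameters tend to zero. Let $\mathcal G_M$ consist of the pairs $(\tilde{\mathsf N},y)$ in the cell that contributes most to (3). Along a subsequence, their laws converge uniformly to the law of some invariant pair $(Y,\beta)$, and

$$\frac1M\log\frac{|\mathcal G_M|}{(M!)^{|\mathcal E|}}\to\varrho,\qquad \Lambda=\varrho+\bar\Phi(\beta).\tag{5}$$

This pair $(Y,\beta)$ is fixed from now on.

For $\Delta>0$, round the coordinates at random:

$$Q_i=\Delta\lfloor x_i/\Delta+U_i\rfloor,$$

where the $U_i$ are independent and uniform on $[0,1]$. Given $(Y,\beta)$, the errors $Q_i-x_i$ are independent, centered, and bounded by $\Delta$. Let $Q_v$ collect the rounded coordinates assigned to $v$. It takes finitely many values. Put

$$h_\Delta=\sum_fH(Q_f\mid Y,\beta),\qquad\beta^Q=\mathsf E[\beta\mid Y,Q].$$

For a radius $\ell$, let $K(v)$ be the ball of radius $\ell$ around $v$. For an edge $e=vw$, let $K(e)=K(v)\cap K(w)$. For a node or edge $z$, the *pattern* $P_z$ is the restriction of $(Y,Q)$ to $K(z)$.

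**Lemma 11.**

(a) For all $\Delta$ and $\ell$,
$$\varrho+h_\Delta\le\sum_fH(P_f)-\sum_eH(P_e).$$

(b) If the pseudo-marginal vector $\beta'$ is an equivariant measurable function of $(Y,Q)$ with entries at least $\delta$, then $\bar\Phi(\beta')\le\bar\Phi(\beta)$.

*Proof:* Apply the same rounding on each member of $\mathcal G_M$, and define patterns there by pulling back. The rounding probabilities are continuous in $x$, most neighborhoods are trees, and distant patterns are independent. Hence the empirical distributions of the patterns converge in probability to the laws of $P_f$ and $P_e$, uniformly over $\mathcal G_M$.

(a) On each member of $\mathcal G_M$, the rounding has entropy $Mh_\Delta+o(M)$ and at most $e^{O(M)}$ outcomes. So at least $\exp(Mh_\Delta-o(M))$ outcomes have pattern statistics within $o(1)$ of the limit.

Consider the auxiliary NFG with the same graph, whose node variables are patterns and whose edge variables are their restrictions. Each triple $(\tilde{\mathsf N},y,Q)$ gives, injectively, a cover of this NFG together with a configuration. Lemma 3 bounds the number of such pairs and proves (a).

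(b) Let $b_z=\mathsf E[\beta'_z\mid P_z]$. As $\ell\to\infty$, $b_z\to\beta'_z$ in $L^1$. To restore consistency, pass each edge variable of $b_v$ through a maximal coupling of its marginal with $b_e$. This changes $b_v$ in total variation by at most the sum of the marginal discrepancies. Then mix with the uniform vector in proportion $\epsilon$.

The resulting rule depends only on patterns, and it defines a pseudo-marginal vector on every finite cover. Its value of $\Phi$ is at most the maximum. Let $M\to\infty$, then $\ell\to\infty$, and then $\epsilon\downarrow0$. ∎

### C. Removing the Rounding Error

**Lemma 12.** As $\Delta\downarrow0$, we have $\mathsf E|\beta_f-\beta_f^Q|^2=o(\Delta^2)$ for every $f$.

*Proof:* Let $L=-\nabla^2\Phi(x)$ on $\hat{\mathsf N}$. This symmetric matrix has finite range and bounded entries. Root the tree, and let $e(v)$ be the edge from $v$ towards the root. Then

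$$\sum_vH(\beta_v)-\sum_eH(\beta_e)=H(\beta_{\rm root})+\sum_{v\ne\rm root}\big(H(\beta_v)-H(\beta_{e(v)})\big)$$

as formal sums. Each summand on the right is an entropy or a conditional entropy, and so is concave in $\beta_v$. Thus $H_{\rm B}$ is concave along finitely supported directions. The barrier is strongly concave. Hence $c\le L\le C$ on square-summable vectors, and there are constants $\alpha>0$ and $q<1$ with $\|1-\alpha L\|\le q$.

Define $x^{(0)}=Q$ and $x^{(j+1)}=x^{(j)}+\alpha\nabla\Phi(x^{(j)})$. These are functions of $(Y,Q)$. For fixed $k$ and small $\Delta$, the first $k$ iterates stay in the region where all entries are at least $\delta/2$. By (4) and Taylor's theorem,

$$x^{(k)}-x=(1-\alpha L)^k(Q-x)+O_k(\Delta^2),$$

uniformly over the coordinates. Given $(Y,\beta)$, the matrix $L$ is fixed and the rounding errors are independent and centered. Therefore

$$\mathsf E\big(x_i^{(k)}-x_i\big)^2\le2q^{2k}\Delta^2+O_k(\Delta^4).$$

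The conditional expectation is at least as accurate as $x^{(k)}$. Let $\Delta\downarrow0$ and then $k\to\infty$. ∎

### D. A Random Order

Give the edges of $\hat{\mathsf N}$ independent values $\xi_e$, uniform on $[0,1]$ and independent of everything else. Let $\tau$ be a function on the nodes that increases by $\xi_e$ along each oriented edge $e$. It is unique up to a constant and almost surely injective.

Write $u\prec v$ if $\tau_u<\tau_v$, and put $V_t=\{v:\tau_v<t\}$. For fixed $\xi$, the *remote past* is

$$\mathcal T_\xi=\bigcap_{t\in\mathbb R}\sigma(Y,Q_{V_t}).$$

Given $(Y,\beta,Q)$, let $A_v$ have law $\beta_v$, and let $A_e$ be its component on the edge $e$. By consistency, the joint law of $A_e$ with $(Y,\beta,Q)$ is the same from both ends of $e$. We never need the joint law of two different $A_v$.

The following lemma is the key step. It says that forgetting everything except the remote past does not decrease the Bethe entropy.

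**Lemma 13.** There is an equivariant function $\beta^\infty$ of $(Y,Q)$ such that $\beta^\infty=\mathsf E[\beta\mid\mathcal T_\xi]$ for almost every $\xi$. It satisfies

$$\bar H(\beta^\infty)\ge\bar H(\beta^Q).$$

*Proof:* Changing finitely many $\xi_e$ changes $\tau$ by a bounded function, and so leaves $\mathcal T_\xi$ unchanged. The map $\xi\mapsto\mathsf E[\beta_v\mid\mathcal T_\xi]$ takes values in a separable $L^2$ space, and it is measurable by martingale convergence. By Kolmogorov's zero-one law it is almost surely constant. These constants form $\beta^\infty$, which is equivariant because all laws involved are invariant.

Fix $\epsilon>0$. For a node or edge $z$ and a set $D$ of nodes, define

$$J(z,D;\tau)=\frac1\epsilon\int_{\mathbb R}I\big(A_z;\,Q_{D\cap V_{t+\epsilon}}\mid Y,Q_{V_t}\big)\,dt.$$

This is non-negative and increasing in $D$, and it depends only on the increments of $\tau$. For the set $V$ of all nodes, the integral telescopes:

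$$J(z,V;\tau)=H(A_z\mid\mathcal T_\xi)-H(A_z\mid Y,Q)\le\log|\mathcal A_z|.\tag{6}$$

For disjoint $D$ and $D'$, the chain rule gives

$$J(z,D\cup D';\tau)=J(z,D;\tau)+J(z,D';\tau-\epsilon1_D).$$

Suppose that $D$ has $k$ boundary edges. Then the laws of the increments of $\tau$ and of $\tau-\epsilon1_D$ differ by at most $k\epsilon$ in total variation. The averages $\bar J$ over $\xi$ therefore satisfy

$$\bar J(z,D\cup D')=\bar J(z,D)+\bar J(z,D')+O(k\epsilon).\tag{7}$$

Let $D_{v,e}$ be the branch of the tree reached from $v$ through $e$. By (7), and because $A_e$ is a function of $A_v$,

$$\bar J(v,V)\ge\sum_{e\ni v}\bar J(v,D_{v,e})-O(\epsilon)\ge\sum_{e\ni v}\bar J(e,D_{v,e})-O(\epsilon).$$

For $e=vw$, the branches $D_{v,e}$ and $D_{w,e}$ partition $V$. Summing over $v=f\in\mathcal F$, and using invariance and (7) again, gives

$$\sum_f\bar J(f,V)\ge\sum_e\bar J(e,V)-O(\epsilon).$$

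By (6), $\bar J(z,V)=\mathsf EH(\beta_z^\infty)-\mathsf EH(\beta_z^Q)$, which does not depend on $\epsilon$. Let $\epsilon\downarrow0$. ∎

Write $Q_{\prec v}=(Q_u)_{u\prec v}$. Entropies involving the order are averaged over $\xi$.

**Lemma 14.** As $\Delta\downarrow0$,

$$\sum_fH(Q_f\mid Y,Q_{\prec f})\le h_\Delta+o(1).$$

*Proof:* We compare the three terms of $\bar\Phi$ at $\beta^\infty$ and at $\beta$.

- Entropy has a bounded Hessian where all entries are at least $\delta$, and $\mathsf E[\beta-\beta^Q\mid Y,Q]=0$. So Lemma 12 gives $\bar H(\beta^Q)=\bar H(\beta)+o(\Delta^2)$. By Lemma 13, $\bar H(\beta^\infty)\ge\bar H(\beta)-o(\Delta^2)$.
- The terms involving $\log g_f$ are equal, because $Y$ is $\mathcal T_\xi$-measurable.
- The second derivative of $\log$ is at most $-1$ on $(0,1]$. So the barrier increases by at least $\frac\eta2\sum_f\mathsf E|\beta_f-\beta_f^\infty|^2$.

Lemma 11(b) now forces

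$$\mathsf E|\beta_f-\beta_f^\infty|^2=o(\Delta^2).\tag{8}$$

Let $x^\infty$ be the coordinates of $\beta^\infty$, and let $i$ be assigned to $f$. For almost every $\xi$, the variable $x_i^\infty$ is determined by $(Y,Q_{\prec f})$, while $U_i$ is independent of $(Y,\beta,Q_{\prec f})$. The integer

$$D_i=\lfloor x_i/\Delta+U_i\rfloor-\lfloor x_i^\infty/\Delta+U_i\rfloor$$

satisfies $\mathsf E|D_i|=\mathsf E|x_i-x_i^\infty|/\Delta\to0$ by (8). Hence $H(D_i)\to0$.

Let $\psi(u)$ be the entropy of $\lfloor u+U_i\rfloor$. This function is continuous and periodic, so (8) gives

$$H(Q_i\mid Y,Q_{\prec f})\le\mathsf E\,\psi(x_i^\infty/\Delta)+H(D_i)=\mathsf E\,\psi(x_i/\Delta)+o(1).$$

Sum over $i$ and $f$. ∎

**Lemma 15.** For all $\Delta$ and $\ell$,

$$\sum_fH(P_f\mid A_f)-\sum_eH(P_e\mid A_e)\le\sum_f\Big[H(Y_f\mid A_f)+H\big(Q_f\mid Y_{K(f)},(Q_u)_{u\in K(f),\,u\prec f}\big)\Big].$$

*Proof:* Expand $H(P_z\mid A_z)$ by the chain rule. List first the $Y_u$ and then the $Q_u$, each in the order $\prec$. Let $m(z,u)$ be the sum of the two terms belonging to $u\in K(z)$, averaged over $\xi$. By invariance, the left-hand side equals

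$$\sum_{u\in\mathcal F}\Big[\sum_{v:\,u\in K(v)}m(v,u)-\sum_{e:\,u\in K(e)}m(e,u)\Big].$$

The inner sums range over the nodes and edges of the finite tree $K(u)$. Match each $v\ne u$ with its edge $e$ towards $u$. Since $K(e)\subseteq K(v)$ and $A_e$ is a function of $A_v$, we have $m(v,u)\le m(e,u)$. Only $m(u,u)$ is unmatched, and it is at most the corresponding bracket in the statement. ∎

### E. Completion of the Proof

By invariance, $p=\mathsf E\beta$ is a pseudo-marginal vector of $\mathsf N$. Write $H(P_z)=H(P_z\mid A_z)+I(A_z;P_z)$. As $\ell\to\infty$,

$$\sum_fI(A_f;P_f)-\sum_eI(A_e;P_e)\to H_{\rm B}(p)-\bar H(\beta^Q).$$

Lemmas 11(a) and 15 therefore give

$$\varrho+h_\Delta\le H_{\rm B}(p)-\bar H(\beta^Q)+\sum_fH(Y_f\mid A_f)+\sum_fH(Q_f\mid Y,Q_{\prec f}).$$

Let $\Delta\downarrow0$. By Lemmas 12 and 14,

$$\varrho+\bar H(\beta)\le H_{\rm B}(p)+\sum_fH(Y_f\mid A_f).$$

The barrier is non-positive. So (5) and Jensen's inequality yield

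$$\begin{aligned}\Lambda&\le H_{\rm B}(p)+\sum_f\big[H(Y_f\mid A_f)+\mathsf E\log g_f(Y_f,A_f)\big]\\&\le H_{\rm B}(p)+\sum_fp_f\cdot\log\bar g_f\ \le\ \log Z_{\rm B}(\mathsf N).\end{aligned}$$

This proves (3), and with it Theorem 6. ∎

## V. Symbolwise Graph-Cover Decoding

By an *LDPC ensemble* we mean one of the following, with $M\to\infty$:

- a *protograph ensemble*, that is, a uniform $M$-cover of a fixed Tanner graph;
- a *standard ensemble*, regular or irregular, obtained from $M$ copies of a fixed list of variable and check nodes by matching their sockets uniformly at random.

Let $G$ be the resulting Tanner graph and $n$ its block length. We use the local functions and the variables $X,S,Y$ of Example 5.

**Lemma 16.** For every LDPC ensemble and every binary-input channel with finite output alphabet,

$$\mathsf E\sum_{s,y}Z_{\rm B}(G,s,y)\le e^{o(n)}.$$

For a standard ensemble, $G$ is first conditioned on an event of probability $1-o(1)$ that does not depend on the channel.

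*Proof:* See Appendix B. ∎

SGCD returns a minimizer of $F_{\rm B}$, or a convex combination of minimizers if there are several [1, Section IX-D]. Let $W^{(\rho)}$ denote the channel $W$ followed by an independent erasure with probability $\rho$.

**Theorem 17.** Let $W$ be a symmetric binary-input channel with finite output alphabet, positive transition probabilities, and $W(y|0)\ne W(y|1)$ for all $y$. Suppose that an LDPC ensemble has conditional entropy $o(n)$ on $W^{(\rho)}$ for some $\rho\in(0,1)$. Then, on $W$,

$$\mathsf E\max_{\beta\in\arg\min F_{\rm B}}\ \frac1n\sum_{i=1}^n\beta_i(1-X_i)\to0,$$

where $\beta_i(x)$ is the mass that $\beta$ assigns to the value $x$ of bit $i$. In particular, the bit error rate of SGCD tends to zero.

*Proof:* See Appendix C. ∎

For the binary symmetric channel, let $p^{\rm MAP}$ be the supremum of the crossover probabilities in $[0,\frac12]$ at which the conditional entropy is $o(n)$. Theorem 17 has the following consequences.

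- **The SGCD threshold equals $p^{\rm MAP}$.** If $0<p<p'<p^{\rm MAP}$, then replacing erasures by fair bits degrades a suitable $W^{(\rho)}$ to the channel with crossover probability $p'$. So Theorem 17 applies at $p$. Above $p^{\rm MAP}$, Fano's inequality rules out a vanishing bit error rate for every decoder.
- **SGCD approaches capacity on regular ensembles** as their degrees grow, because their MAP thresholds do [20]. At fixed rate, their SPA thresholds tend to zero [17].

Thus the gap between the SPA and MAP thresholds is not a defect of the Bethe free energy function. It arises because the SPA does not reach the global minimum.

## VI. The Meaning of the Optimal Pseudo-Marginals

We return to the planted cover of an arbitrary NFG. For each $f$, fix a map $\chi_f:\mathcal A_f\to\mathbb R^k$ of constant norm. Put

$$X=(\chi_v(A_v))_v,\qquad m(\beta)=\Big(\sum_a\beta_v(a)\chi_v(a)\Big)_v,$$

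and define $\kappa$ by $|X|^2=\kappa M$. In addition to $(\tilde{\mathsf N},Y)$, the observer sees

$$R_t=tX+\sqrt t\,\zeta,$$

where $\zeta$ is an independent standard Gaussian vector. The Bethe free energy function of the posterior is then $F_{\rm B}(\beta)-R_t\cdot m(\beta)$.

If the $\chi_f(a)$ are distinct standard basis vectors, then $m(\beta)$ lists all node pseudo-marginals. In Example 5, taking $\chi=\pm1$ at variable nodes and $\chi=0$ at check nodes gives transmission over the Gaussian channel.

**Theorem 18.** Fix $0<t_0<t_1$ and $0<\gamma\le1$. Let $\beta_t$ be a global minimizer of

$$F_{\rm B}(\beta)-R_t\cdot m(\beta)+\gamma|m(\beta)|^2,$$

chosen as a measurable function of the observations. Then

$$\limsup_{M\to\infty}\frac1M\int_{t_0}^{t_1}\mathsf E\,\Big|m(\beta_t)-\mathsf E[X\mid\tilde{\mathsf N},Y,R_t]\Big|^2dt\le C\sqrt\gamma,$$

where $C$ depends only on $\kappa$, $t_0$, and $t_1$.

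*Proof:* See Appendix D. ∎

## VII. Conclusions

Averaging the Bethe partition function over graph covers reproduces the Bethe partition function of the base graph. As a result, the Bethe variational principle is exact to exponential order for Bayesian inference on random covers, and SGCD attains the MAP threshold.

We note the limits of these results.

- They concern global minimization and give no efficient algorithm for it.
- The degrees are bounded, and the $o(M)$ terms are not quantified.
- Theorem 17 excludes channels with an erasure symbol, although Theorem 9 covers them.
- We have not determined whether Theorem 18 holds with $\gamma=0$.

## Appendix A: Proof of Lemma 8

Let $\iota(\nu)$ be the average of $I(A_v;A_w)$ over all ordered pairs of nodes. Call a cover *bad* if it carries a distribution $\nu$, with local marginals $\beta$, such that

$$\iota(\nu)\le M^{-1/4}\qquad\text{and}\qquad H(\nu)>H_{\rm B}(\beta)+\epsilon M/2.$$

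Fix $k$ and take $k$ independent samples from such a $\nu$. They form one configuration over the alphabets $\mathcal A_e^k$. By the inequalities of Pinsker and Chebyshev, its type is within $o(1)$ of its mean $p$ with probability $1-o(1)$. Hence some type $p'=p+o(1)$ is shared by at least $\exp(kH(\nu)-o(M))$ configurations.

Here $p_f$ is the average of $\beta_v^{\otimes k}$ over the copies $v$ of $f$. The amount by which $H(p_f)$ exceeds the average of $kH(\beta_v)$ is the mutual information between a uniform $v$ and the $k$ samples at $v$. It lies between $0$ and $|\mathcal A_f|\log(k+1)$, because the histogram of the samples is a sufficient statistic. The same holds for edges. Therefore

$$MH_{\rm B}(p')\le kH_{\rm B}(\beta)+CM\log(k+1)+o(M).$$

By Lemma 3, the number of configurations of type $p'$ in a bad cover exceeds its average by a factor of at least

$$\exp\big(M(k\epsilon/2-C\log(k+1))-o(M)\big).$$

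Apply Markov's inequality and a union bound over the types. Since $k$ is arbitrary, the bad covers are negligible.

Now take any $\nu$ on a cover that is not bad, and let $\nu^*$ be its pinned version. For independent uniform nodes $v,v_1,v_2,\dots$, the chain rule gives

$$\sum_jI(A_v;A_{v_{j+1}}\mid A_{v_1},\dots,A_{v_j})\le H(A_v).$$

So $\mathsf E\,\iota(\nu^*)=O(M^{-1/2})$, and $\iota(\nu^*)\le M^{-1/4}$ with probability $1-o(1)$. Pinning removes $O(\sqrt M)$ entropy on average, and all entropies are $O(M)$. This proves the first claim.

For the second claim, let $\nu$ be the Gibbs distribution. Then

$$\log Z_{\rm G}=H(\nu)+\mathsf E\sum_v\beta_v^*\cdot\log g_v(y_v,\cdot)\le-\mathsf EF_{\rm B}(\beta^*)+\epsilon M\le\log Z_{\rm B}+\epsilon M.\tag{9}$$

∎

## Appendix B: Proof of Lemma 16

For protograph ensembles, this is Theorem 6 applied to Example 5.

For a standard ensemble, let the fixed list of nodes have $d$ sockets on each side. Connect all $2d$ sockets to one new *switch* node. Its observation is a permutation $\pi$ of $d$ elements. Its local function is $1/d!$ if left socket $i$ agrees with right socket $\pi(i)$ for all $i$, and zero otherwise. Again $Z_{\rm G}$ sums to one on every cover, so $Z_{\rm B}(\mathsf N)=1$.

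A cover with switch settings $\pi_1,\dots,\pi_M$ defines a Tanner graph $G$. Given its edge marginals, the entropy at a switch is maximized by making the $d$ wires independent. So the Bethe partition function of the cover is $(d!)^{-M}Z_{\rm B}(G,s,y)$. Theorem 6 thus proves the claim when $G$ comes from a uniform cover with independent uniform switches.

Let $n_{ij}$ count the edges of $G$ between copies of left socket $i$ and copies of right socket $j$. Given $(n_{ij})$, the graph is uniform both in the switch model and in the standard ensemble. In the standard ensemble, with probability $1-o(1)$, all $n_{ij}$ are within $M^{2/3}$ of $M/d$. We condition on this event.

Every such matrix is a sum of $M$ permutation matrices in which each permutation occurs $M/d!+O(M^{2/3})$ times. To see this, subtract equally many copies of all permutations for as long as possible, and decompose the remainder by Birkhoff's theorem. So every such matrix has probability $e^{-o(M)}$ in the switch model. The conditioned standard ensemble therefore has density at most $e^{o(M)}$ with respect to that model. ∎

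## Appendix C: Proof of Theorem 17

The conditioning in Lemma 16 affects neither the hypothesis nor the conclusion. By that lemma and Jensen's inequality, any channel $W'$ with finite output alphabet and any random output vector $Y'$ satisfy

$$H(S,Y'\mid G)+\mathsf E\log Z_{\rm B}^{W'}(G,S,Y')\le o(n).\tag{10}$$

The vector $Y'$ need not be generated by $W'$.

Let $\beta$ be a minimizer attaining the maximum in the theorem, and put

$$d_i=\beta_i(1-X_i)\log\frac{W(Y_i|X_i)}{W(Y_i|1-X_i)},\qquad w(x,y)=2^{-n}\prod_iW(y_i|x_i).$$

The log-likelihood ratios are bounded away from zero, so it suffices to show that $\mathsf E\sum_i|d_i|=o(n)$. Comparing $\beta$ with the point mass at $X$ gives

$$H_{\rm B}(\beta)\ge\sum_id_i.\tag{11}$$

**Step 1: $\mathsf E\sum_id_i\ge-o(n)$.** For small $\theta>0$, let $W'=W^{1+\theta}/c_\theta$. By symmetry the normalizing constant does not depend on the input, and

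$$\log c_\theta=\theta\,\mathsf E\log W(Y_1|X_1)+O(\theta^2).$$

Evaluating the Bethe free energy function for $W'$ at $\beta$ and using (11),

$$\mathsf E\log Z_{\rm B}^{W'}(G,S,Y)\ge\mathsf E\log w(X,Y)-\theta\,\mathsf E\sum_id_i-C\theta^2n.$$

The hypothesis implies $H(X\mid G,S,Y)=o(n)$. Hence $H(S,Y\mid G)=-\mathsf E\log w(X,Y)-o(n)$. Insert both relations into (10), let $n\to\infty$, and then let $\theta\downarrow0$.

**Step 2: biased erasures.** Put $r=\rho/2$ and $r_i=r(1+\theta\operatorname{sign}d_i)$, where $0<\theta\le\frac12$. With fresh independent uniform variables $U_i$, define

$$K=\{i:U_i<r_i\}\subseteq K'=\{i:U_i<\rho\}.$$

Let $Y'$ be $Y$ with the positions in $K$ erased. Take $W'=W^{(r)}$, and define $w'$ from $W'$ as $w$ was defined from $W$. By (11),

$$\log Z_{\rm B}^{W'}(G,S,Y')\ge\log w'(X,Y')+\sum_{i\in K}d_i.\tag{12}$$

By Step 1, the last sum has expectation at least $r\theta\,\mathsf E\sum_i|d_i|-o(n)$.

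Since $r_i-r=O(\theta)$, data processing shows that the law of $(X,Y')$ given $G$ has relative entropy at most $C\theta^2n$ with respect to $w'$. Hence

$$H(S,Y'\mid G)+\mathsf E\log w'(X,Y')\ge-C\theta^2n-H(X\mid G,S,Y').\tag{13}$$

To bound the last term, write

$$H(X\mid G,S,Y')=H(X\mid G,S,Y',K')+I(X;K'\mid G,S,Y').$$

The pair $(Y',K')$ determines an output of $W^{(\rho)}$, so the first term is $o(n)$. Given $(G,X,Y,K)$, the positions outside $K$ join $K'$ independently, with probabilities

$$\frac{\rho-r_i}{1-r_i}=\frac{\rho-r}{1-r}+O(\theta).$$

This conditional law has relative entropy at most $C\theta^2n$ with respect to a law that depends only on $K$, and $K$ is determined by $Y'$. So the second term is at most $C\theta^2n$.

Combining (10), (12), and (13) gives

$$r\theta\,\mathsf E\sum_i|d_i|\le C\theta^2n+o(n).$$

Let $n\to\infty$ and then $\theta\downarrow0$. ∎

## Appendix D: Proof of Theorem 18

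For a vector $u=(u_v)$, let $L_{\rm G}(u)$ and $L_{\rm B}(u)$ be the two log-partition functions after each $g_v$ is multiplied by $\exp(u_v\cdot\chi_v)$. Put

$$L_\gamma(u)=\max_\beta\big[-F_{\rm B}(\beta)+u\cdot m(\beta)-\gamma|m(\beta)|^2\big].$$

Write $m_t=m(\beta_t)$, and let $\hat X_t$ be the posterior mean.

**Step 1: Theorem 6 for Gaussian observations.** Let $u$ be centered Gaussian with covariance $t$ times the identity, and fix $\lambda\ge1$. We claim that

$$\mathsf E_u\Big\langle\sum_ye^{L_{\rm B}(\lambda u)}\Big\rangle\le Z_{\rm B}(\mathsf N)^M\exp\big(\lambda^2t\kappa M/2+o(M)\big).\tag{14}$$

Quantize each $u_v$ to a point $\hat u_v$ of a finite set, with $|\hat u_v|\le|u_v|$. This changes $L_{\rm B}(\lambda u)$ by at most $C\sum_v|u_v-\hat u_v|$. Apply Theorem 6 to the NFG with observations $(y,z)$ and local functions

$$g_f(y,a)\,e^{\lambda z\cdot\chi_f(a)}\,\mathsf E\big[e^{C|u_f-\hat u_f|};\,\hat u_f=z\big].$$

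As the quantizer is refined, their sums over $(y,z)$ tend to $\bar g_f(a)\exp(\lambda^2t|\chi_f|^2/2)$. This proves (14).

Relative to this Gaussian law, the density of the observations is proportional to $\exp(L_{\rm G}(u)-t\kappa M/2)$. So (14) and Jensen's inequality give

$$\mathsf EL_{\rm B}(\lambda R_t)\le\mathsf EL_{\rm G}(R_t)+(\lambda^2-1)t\kappa M/2+o(M).\tag{15}$$

Lemma 8 holds simultaneously for all distributions on a cover. Pin the posterior using the true values of $A$, and let $\beta_t^*$ be the resulting local marginals. As in (9),

$$\mathsf E\big[-F_{\rm B}(\beta_t^*)+R_t\cdot m(\beta_t^*)\big]\ge\mathsf EL_{\rm G}(R_t)-o(M).\tag{16}$$

It follows that

$$-\gamma\kappa M-o(M)\le\mathsf EL_\gamma(R_t)-\mathsf EL_{\rm G}(R_t)\le o(M).\tag{17}$$

**Step 2: the correlation with the posterior mean.** We have $L_{\rm B}(\lambda R_t)\ge L_\gamma(R_t)+(\lambda-1)R_t\cdot m_t$. With $\lambda=1+\sqrt\gamma$, equations (15) and (17) give

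$$\mathsf E[R_t\cdot m_t]\le t\kappa M+C\sqrt\gamma\,M+o(M).\tag{18}$$

Since $dR_t/dt=X/2+R_t/(2t)$, the envelope theorem gives, for almost every $t$,

$$2\frac d{dt}\mathsf EL_\gamma(R_t)=\mathsf E[m_t\cdot\hat X_t]+\frac1t\mathsf E[m_t\cdot R_t].$$

Similarly, $\nabla L_{\rm G}(R_t)=\hat X_t$ and $\mathsf E[\hat X_t\cdot R_t]=t\kappa M$, so

$$2\frac d{dt}\mathsf EL_{\rm G}(R_t)=\mathsf E|\hat X_t|^2+\kappa M.\tag{19}$$

All these quantities are $O(M)$ uniformly on $[t_0,t_1]$, so the $o(M)$ terms may be integrated. Using (17) and (18), we obtain

$$\int_{t_0}^{t_1}\mathsf E[m_t\cdot\hat X_t]\,dt\ge\int_{t_0}^{t_1}\mathsf E|\hat X_t|^2dt-C\sqrt\gamma\,M-o(M).\tag{20}$$

**Step 3: the norm.** Compare the optimizer $\beta_t$ with $\beta_t^*$. By (16), and by (15) with $\lambda=1$,

$$\gamma\,\mathsf E|m_t|^2\le\gamma\,\mathsf E|m(\beta_t^*)|^2+o(M).$$

Formula (19) also holds for the partition function restricted to the pinned values, with $m(\beta_t^*)$ in place of $\hat X_t$. The two expected log-partition functions differ by the conditional entropy of the pinned values, which is $O(\sqrt M)$. Therefore

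$$\int_{t_0}^{t_1}\mathsf E|m_t|^2dt\le\int_{t_0}^{t_1}\mathsf E|\hat X_t|^2dt+o(M).\tag{21}$$

Expanding $|m_t-\hat X_t|^2$ and applying (20) and (21) proves the theorem. ∎

## References

[1] P. O. Vontobel, "Counting in graph covers: a combinatorial characterization of the Bethe entropy function," *IEEE Trans. Inf. Theory*, vol. 59, 2013. arXiv:1012.0065.

[2] J. S. Yedidia, W. T. Freeman, and Y. Weiss, "Constructing free-energy approximations and generalized belief propagation algorithms," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

[3] M. Mézard and A. Montanari, *Information, Physics, and Computation*. Oxford University Press, 2009.

[4] L. Zdeborová and F. Krzakala, "Statistical physics of inference: thresholds and algorithms," *Adv. Phys.*, vol. 65, 2016.

[5] A. Coja-Oghlan, F. Krzakala, W. Perkins, and L. Zdeborová, "Information-theoretic thresholds from the cavity method," *Adv. Math.*, vol. 333, 2018.

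[6] A. Giurgiu, N. Macris, and R. Urbanke, "Spatial coupling as a proof technique and three applications," *IEEE Trans. Inf. Theory*, vol. 62, 2016.

[7] N. Macris and M. Vuffray, "The Bethe free energy allows to compute the conditional entropy of graphical code instances: a proof from the polymer expansion," *IEEE Trans. Inf. Theory*, vol. 62, 2016.

[8] A. Coja-Oghlan and W. Perkins, "Bethe states of random factor graphs," *Commun. Math. Phys.*, vol. 366, 2019.

[9] Z. Fan, S. Mei, and A. Montanari, "TAP free energy, spin glasses and variational inference," *Ann. Probab.*, vol. 49, 2021.

[10] M. Celentano, Z. Fan, and S. Mei, "Local convexity of the TAP free energy and AMP convergence for $\mathbb Z_2$-synchronization," *Ann. Statist.*, vol. 51, 2023.

[11] N. Ruozzi, "The Bethe partition function of log-supermodular graphical models," in *Proc. NIPS*, 2012. arXiv:1202.6035.

[12] D. Dong and V. Jain, "Optimal girth-dependent bounds for the Bethe approximation of the permanent," arXiv:2609.02017, 2026.

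[13] L. Bowen, "The ergodic theory of free group actions: entropy and the $f$-invariant," *Groups Geom. Dyn.*, vol. 4, 2010.

[14] Á. Backhausz and B. Szegedy, "On large-girth regular graphs and random processes on trees," *Random Struct. Algorithms*, vol. 53, 2018.

[15] E. Csóka, V. Harangi, and B. Virág, "Entropy and expansion," *Ann. Inst. H. Poincaré Probab. Statist.*, vol. 56, 2020.

[16] J. C. Kieffer, "A generalized Shannon–McMillan theorem for the action of an amenable group on a probability space," *Ann. Probab.*, vol. 3, 1975.

[17] S. Kudekar, T. Richardson, and R. Urbanke, "Spatially coupled ensembles universally achieve capacity under belief propagation," *IEEE Trans. Inf. Theory*, vol. 59, 2013.

[18] S. Kumar, A. J. Young, N. Macris, and H. D. Pfister, "Threshold saturation for spatially coupled LDPC and LDGM codes on BMS channels," *IEEE Trans. Inf. Theory*, vol. 60, 2014.

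[19] A. Montanari, "Estimating random variables from random sparse observations," *Eur. Trans. Telecommun.*, vol. 19, 2008.

[20] G. Miller and D. Burshtein, "Bounds on the maximum-likelihood decoding error probability of low-density parity-check codes," *IEEE Trans. Inf. Theory*, vol. 47, 2001.
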